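# Exclusive Rewards can Coordinate Explorers over Arbitrary Sets of Sites

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a team of explorers that repeatedly disperses over resources of changing and unknown value. An explorer occupies a whole set of resources at a time, such as a route in a network or a bundle of radio channels, and a resource pays only if it has exactly one visitor.

There are $M$ *sites*, $k$ *players*, and an arbitrary family of allowed sets of sites. An adversary fixes the values for $T$ rounds in advance. Each player sees only its own total payoff, so it cannot tell a collision from a worthless site. The team is compared with the best fixed assignment of sets to players. This is the multi-player version of combinatorial bandits, which Bubeck, Li, Peres and Sellke posed as an open problem. Square-root regret was recently obtained by Gan when every allowed set is a single site.

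Our main message is that the exclusive rule provides enough coordination for *every* family. With shared randomness, the regret is $\mathrm{poly}(k,M)\sqrt T\log T$. Without it, the same bound holds up to an additive $(2M)^{O(k)}\log^2T$. The exponent of $T$ is optimal, an exponential additive term is unavoidable, and if players have different families the regret can be linear.

## 1 Introduction

When several agents draw on the same resources, collisions are usually regarded as waste. Collet and Korman [8] showed that they can also organize a group. They studied identical players who cannot communicate, under the *exclusive policy*, in which a site pays its value to a lone visitor and nothing to several. The symmetric equilibrium of this policy has the best coverage among all symmetric strategies. Their proof compares two sites at a time and shifts probability towards the one that pays more.

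Their game has one round, known values and one site per player. We study the same rule in a learning problem with none of these features. Here the rule coordinates because identical players can always copy one another, and a player who is paid knows that nobody copied it. We use this fact to let the whole team shift probability between two assignments at a time.

### 1.1 The Repeated Game

There are $M$ sites and a family $\mathcal A$ of at least two subsets of $[M]$, called *actions*. Before the game, an adversary fixes values $f_t(x)\ge0$ for all rounds $t\le T$ and sites $x$. Write $f_t(A)=\sum_{x\in A}f_t(x)$. We normalize so that $f_t(A)\le1$ for all $A\in\mathcal A$.

In each round, each of $k\ge2$ players chooses an action, forming a *profile* $P=(P_1,\dots,P_k)$. Player $i$ receives
$$f_t\Big(P_i\setminus\bigcup_{j\ne i}P_j\Big)$$
and observes only this number.

The players have labels, know $\mathcal A$, $k$ and $T$, and may agree on a strategy beforehand. They have private randomness. They have *shared randomness* if they also see a common random string that is independent of the values.

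### 1.2 Evaluating Strategies

Let $v(P)\in\{0,1\}^M$ indicate the sites that have exactly one visitor under $P$. The *welfare* of $P$ is the sum of the payoffs, $W_t(P)=\langle f_t,v(P)\rangle\le k$. If $P^t$ is the profile played in round $t$, the *regret* is
$$\max_{P\in\mathcal A^k}\sum_tW_t(P)-\mathbb E\sum_tW_t(P^t).$$

Regret of order $\sqrt T$ is unavoidable, even with a central controller. Take single sites as actions, $k<M$, and independent fair $0/1$ values. Every strategy earns at most $kT/2$ in expectation, while the best $k$ sites earn $kT/2+\Omega(\sqrt T)$.

Sets bring a difficulty that single sites do not have. Let two players choose among the rows and columns of a $2\times2$ grid, where each row and column also has one private site. The collision-free profiles are "both rows" and "both columns", and neither player can pass from one to the other alone. The team must therefore change course together, and at unpredictable times.

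### 1.3 Hits and Witnesses

A site that lies in every action, or in none, never pays. We delete such sites. For every remaining site $x$, fix *witnesses* $A_x^+\ni x$ and $A_x^-\not\ni x$ in $\mathcal A$. Let $\mathcal A_0$ be the set of witnesses, so $|\mathcal A_0|\le2M$, and let
$$h_t=\frac1M\sum_xf_t(A_x^+\setminus A_x^-).$$

In round $t$, player $i$ draws a private uniform $\xi_{t,i}\in[0,1]$. It records a *hit* if $\xi_{t,i}$ is smaller than its payoff. Our strategies use only hits. The following facts are immediate.

**Observation 1.**

1. A player that records a hit chose an action that no other player chose.
2. If the actions of a profile $P$ are assigned by a uniform cyclic shift, each player has a hit with probability $W_t(P)/k$.
3. If $x$ is uniform, one player plays $A_x^+$ and all others play $A_x^-$, then that player has a hit with probability $h_t$. Moreover, $W_t(P)\le\sum_xf_t(x)\le Mh_t$ for every $P$.

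The players will measure time by counting hits. The next observation, proved in Appendix A, compares two such clocks.

**Observation 2.** *Let $I$ and $J$ be two kinds of events that never occur in the same round, and let $0<\alpha\le1$. Suppose that in each round up to some stopping time, given the past, $I$ is at least $\alpha$ times as likely as $J$. Then the probability that, at some point up to that time, $J$ has occurred $n$ times and $I$ at most $\alpha n/4$ times is at most $2^{-\alpha n/4}$.*

### 1.4 Our Results

**Theorem 3.** *For every family $\mathcal A$ and all $k,T\ge2$, there is a strategy with shared randomness whose regret is*
$$O\Big(k^{5/2}M^2\sqrt{T\log|\mathcal A|}\,\log T\Big).$$

Since $\log_2|\mathcal A|\le M$, the factor in front of $\sqrt T\log T$ is polynomial. Shared randomness can be removed at an additive cost.

**Theorem 4.** *For every family $\mathcal A$ and all $k,T\ge2$, there is a strategy without shared randomness whose regret is*
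$$O\Big(k^{5/2}M^2\sqrt{T\log|\mathcal A|}\,\log T\Big)+(2M)^{O(k)}\log^2T.$$

Both bounds remain valid when players see more, such as the payoff of each of their sites (semi-bandit feedback) or collision flags.

The *coverage* of a profile, which is the objective of [8], is the total value of the visited sites. It is at least the welfare, with equality when there are no collisions. In the two cases below, some collision-free profile maximizes coverage.

**Corollary 5.** *If $\mathcal A$ is closed under taking subsets, or consists of the single sites with $k\le M$, then Theorems 3 and 4 also hold for coverage.*

Finally, neither the exponential term nor the common family can be dropped.

**Theorem 6.**

*(a) Let $M\ge3$, and let $\mathcal A$ consist of the complements of single sites. Every strategy without shared randomness has, for some values, regret at least*
$$\frac12\min\left\{\frac T2,\ \left\lfloor\frac{(M/2)^{k-1}}{2ek}\right\rfloor\right\}.$$

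*(b) If players may have different families, regret $T/8$ can be forced with two players and three sites. This holds even with shared randomness, semi-bandit feedback and collision flags.*

### 1.5 Related Work

For one player, our game is the combinatorial bandit problem [4, 7]. For several players, the adversarial problem has been studied with single sites as actions. With collision flags, Alatur, Levy and Krause [3] obtained regret of order $T^{2/3}$. We borrow their organization, in which a leader permutes the roles, learns from its own payoffs and instructs the others. Communication by deliberate collisions goes back to Boursier and Perchet [5].

Bubeck, Li, Peres and Sellke [6] obtained $\tilde O(\sqrt T)$ for two players with collision flags, and $\tilde O(T^{1-1/(2k)})$ without flags. The fourth open problem in the arXiv version of their paper asks about the multi-player version of combinatorial (semi-)bandits. That is the problem treated here. Shi and Shen [13] used the fact that a collision channel errs in only one direction, and gave bounds that depend on how much the adversary can jam it.

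Closest to our work is the paper of Gan [10], which proves square-root regret for single sites with neither flags nor shared randomness. Two devices that we use appear there. One is to charge a delayed message to the value available during the delay, rather than to elapsed time. The other is to replace shared randomness by a privately chosen row of a public table, taught to the other players through their payoffs. We do not improve on [10] for single sites. Our contribution is the passage to arbitrary families with only total payoffs observed, for which we know of no earlier square-root bound.

Our learner builds on the barrier method of Abernethy, Hazan and Rakhlin [1], and our random thresholds are in the spirit of lazy online algorithms [9]. Sampling a short table of random strings is the method of Ahlswede [2] and Newman [12].

## 2 Learning from Two Profiles at a Time

Player 1 is the *leader* and the others are *followers*. This section analyzes an ideal process, in which the followers learn the leader's decisions instantly. Set
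$$b=2k\lceil\log_2|\mathcal A|\rceil,\qquad L=\lceil5\log_2T\rceil,\qquad B=\lceil k\sqrt{bT}/M\rceil,$$
$$n_0=bL,\qquad n_1=8n_0,\qquad n_2=4kMn_1,\qquad n_3=8kL.$$
We assume $T\ge\max\{M^2,k^2b\}$, since otherwise the trivial bound $kT$ proves Theorems 3 and 4.

Time is cut into *epochs* of $B$ rounds, the last possibly shorter. Our assumption gives
$$B\le\frac{2k\sqrt{bT}}M,\qquad \#\text{epochs}\le\frac{2M\sqrt T}{k\sqrt b}.\tag{1}$$

In each epoch the leader chooses a *plan*, which is an ordered pair $(P,Q)$ of profiles encoded in $b$ bits. In each round the shared randomness supplies the following, all uniform and independent:

- a *type*: query, measure, bet or signal;
- a coin selecting $R_t\in\{P,Q\}$, and a cyclic shift of the roles;
- a *listener* $j_t\in[k]$, a site $x_t$, a position $\ell_t\in[b]$ and a bit $\beta_t$.

To *play* a profile means to take one's role in it under the current shift.

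### 2.1 The Ideal Process

Let $\mathcal K$ be the convex hull of the vectors $v(P)$. It contains $0$, which arises when everyone plays the same action. We work in its linear span, of dimension $d\le M$. For each point of $\mathcal K$, fix a distribution over profiles under which $v(P)$ has that mean.

We use the following published facts [1, 11]. The body $\mathcal K$ has a self-concordant barrier $\Phi$ with parameter $\vartheta=O(d)$. For an interior point $z$ with $H=\nabla^2\Phi(z)$, we have $z+a\in\mathcal K$ whenever $a^\top Ha\le1$. Given vectors $g_1,g_2,\dots$ and $\eta>0$, let $z_e$ maximize $\eta\langle g_1+\dots+g_{e-1},z\rangle-\Phi(z)$, and let $H_e=\nabla^2\Phi(z_e)$. If $\eta\,(g_e^\top H_e^{-1}g_e)^{1/2}\le1/4$ for all $e$, then for every $v\in\mathcal K$ and $u=(1-1/T)v+z_1/T$,
$$\sum_e\langle g_e,u-z_e\rangle\le\frac{\vartheta\ln T}\eta+2\eta\sum_eg_e^\top H_e^{-1}g_e.\tag{2}$$
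We take $\eta=1/(128d^2kB)$.

> **Epoch $e$ of the ideal process**
>
> 1. **Plan.** Choose $a$ uniformly among the $2d$ vectors $\pm H_e^{-1/2}\mathbf e_i$, where the $\mathbf e_i$ form an orthonormal basis. Draw $P$ and $Q$ independently from the distributions assigned to $z_e+a$ and $z_e-a$. Draw $\theta$ uniformly from $[B]$.
> 2. **Setup.** The team earns nothing. In query rounds with $j_t=1$, the leader records a hit if $\xi_{t,1}<f_t(A^+_{x_t}\setminus A^-_{x_t})$. Let $\tau$ be the round of the $n_1$-th such hit, or the last round of the epoch if there is none.
> 3. **Play.** After $\tau$, everyone plays $R_t$. Let $X$ and $Y$ count the leader's hits in measure rounds after $\tau$ with the coin selecting $P$ and $Q$, respectively. Once $X$ reaches $\theta$, the *alarm* is on, and everyone plays $P$ in all later bet rounds.
> 4. **Update.** At the end of the epoch, set $y=8k(X-Y)$ and $g_e=\frac d2\,y\,H_ea$.

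Updating only once per epoch has a cost that is quadratic in the difference between the two profiles. The point of the alarm is that it earns this quadratic term back.

### 2.2 The Alarm Pays for the Delay

**Claim 7.** *The regret of the ideal process is $O(k^2M^2\sqrt{bT}\log T)$.*

*Proof.* Fix an epoch. Condition on the earlier epochs and on $\tau$, which is independent of $(a,P,Q,\theta)$. All sums over rounds below run over the rounds of the epoch after $\tau$. Define
$$F_e=\sum_tf_t,\qquad \bar W_t=\frac{W_t(P)+W_t(Q)}2,\qquad\delta_t=W_t(P)-W_t(Q),\qquad\Delta_e=\sum_t\delta_t.$$

Given the plan, round $t$ increases $X$ with probability $W_t(P)/(8k)$, by Observation 1. Since $X\le B$, the alarm is on before round $t$ with probability $\sum_{t'<t}W_{t'}(P)/(8kB)$. When it is on, the expected welfare rises by $\delta_t/8$, because a quarter of the rounds are bet rounds. The expected welfare of the epoch, given the plan, is therefore
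$$\sum_t\bar W_t+\frac1{64kB}\sum_{t'<t}W_{t'}(P)\,\delta_t.$$

The pairs $(P,Q)$ and $(Q,P)$ have the same distribution. Averaging over the two orders replaces the last sum by
$$\frac12\sum_{t'<t}\delta_{t'}\delta_t=\frac14\Big(\Delta_e^2-\sum_t\delta_t^2\Big).$$
Also $\mathbb E\bar W_t=\langle f_t,z_e\rangle$ and $|\delta_t|\le k$. Hence
$$\mathbb E[\text{welfare of epoch }e]\ge\langle F_e,z_e\rangle+\frac{\mathbb E\Delta_e^2}{256kB}-\frac k{256}.\tag{3}$$

We turn to the update. Given $(a,P,Q)$, the variable $y$ has mean $\Delta_e$ and variance at most $64k^2\cdot B/4$. Thus $\mathbb E[y\mid a]=2\langle F_e,a\rangle$. Since $\mathbb E[aa^\top]=H_e^{-1}/d$, the mean of $g_e$ is the projection of $F_e$ onto the span of $\mathcal K$.

Moreover, $g_e^\top H_e^{-1}g_e=d^2y^2/4$ and $|y|\le8kB$. So the condition for (2) holds, and
$$2\eta\,\mathbb E[g_e^\top H_e^{-1}g_e]=\frac{\mathbb Ey^2}{256kB}\le\frac{\mathbb E\Delta_e^2}{256kB}+\frac k{16}.\tag{4}$$

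Take expectations in (2) with $v=v(P^\star)$, for any fixed profile $P^\star$. The terms $\mathbb E\Delta_e^2$ in (3) and (4) cancel. Passing from $u$ to $v$ costs at most $k$. Outside the setups, the regret is therefore $O(kM^3B\log T)$ plus $O(k)$ per epoch.

A setup round gives the leader a hit with probability $h_t/(4k)$, and a setup contains at most $n_1$ hits. By Observation 1, the profile $P^\star$ earns at most $4kMn_1$ in expectation during each setup. The claim now follows from (1). ∎

## 3 Exclusive Payoffs Carry the Leader's Decisions

We now prove Theorem 3 by simulating the ideal process. In each epoch, the leader must convey a plan and possibly an alarm. Listening for the alarm must cost nothing, since the followers do not know when it will come.

The leader computes its plan, $\tau$, $X$, $Y$ and its update from its actual hits, as in the ideal process. The followers start each epoch afresh.

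> **One epoch of the real protocol**
>
> **Queries.** The leader takes part in query rounds up to $\tau$. A follower takes part until it is *released*. A participant plays $A^+_{x_t}$ if it is the listener, and $A^-_{x_t}$ otherwise. There is one exception: if the listener is a follower and bit $\ell_t$ of the plan differs from $\beta_t$, the participating leader plays $A^+_{x_t}$.
>
> **Acceptance.** A follower records the labels $(\ell_t,\beta_t)$ of its first $n_0$ hits as the listener in query rounds. If they give exactly one bit for each position and encode a plan, it *accepts* that plan. Until it accepts, it plays a private uniform action of $\mathcal A_0$ in every non-query round. It is released after $n_2$ hits in measure rounds following acceptance.
>
> **Jamming.** A *window* opens after the round in which $X$ reaches $\theta$. It closes after $n_3$ further hits of the leader in measure rounds. In signal rounds of the window with $j_t\ne1$ and $\beta_t=1$, the leader copies the listener's role in $R_t$.
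>
> **Alarm.** After accepting, a follower lists the bits $\beta_t$ of its hits as the listener in signal rounds. It becomes *alarmed* once the list contains $L$ consecutive zeros. The leader is alarmed once $X$ reaches $\theta$.
>
> **Default.** In all other cases a player plays $R_t$, except that an alarmed player plays $P$ in bet rounds.

An epoch *fails* if one of the following happens.

- **(F1)** The leader gets its $n_1$-th setup hit while some follower has not accepted the true plan.
- **(F2)** A follower is released before the leader has had that hit.
- **(F3)** A follower becomes alarmed while the window has not yet opened.
- **(F4)** The window closes while some follower is not alarmed.

**Claim 8.** *An epoch fails with probability at most $5kT2^{-L}$.*

*Proof.* We bound the probability that each event is the first failure and is caused by a given follower $j$. All clocks are stopped at the first failure.

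*(F1).* During setup everyone takes part in queries. The leader has a query hit as listener with probability $h_t/(4k)$. Follower $j$ is copied whenever the label is wrong, so its corresponding probability is $h_t/(8k)$.

By Observation 2 with $\alpha=1/2$, the follower has $n_0$ such hits by the time the leader has $n_1$, except with probability $2^{-n_0}$. The labels of these hits are correct, and their positions are independent and uniform. They miss a position with probability at most $be^{-L}$.

*(F2).* Follower $j$ has a hit in a measure round with probability at most $Mh_t/4$. Compare this with the leader's setup hits, using Observation 2 with $\alpha=1/(kM)$ and $n=n_2$. The probability of (F2) is at most $2^{-n_1}$.

*(F3).* Before the window opens, no action in a signal round depends on $\beta_t$. The listed bits are then independent and fair, so they contain $L$ consecutive zeros with probability at most $T2^{-L}$.

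*(F4).* In the window, all followers know the plan, and the leader has a measure hit with probability $\bar W_t/(4k)$. Follower $j$ has a signal hit as listener with probability $\bar W_t/(8k^2)$. Each such hit has $\beta_t=0$, because otherwise the follower is copied. By Observation 2 with $\alpha=1/(2k)$, it has $L$ of these hits when the window closes, except with probability $2^{-L}$.

Summing these bounds over the followers, and using $b\le T$, proves the claim. ∎

Run the real and ideal processes on the same randomness. Until the first failure, the leader has the same setup hits in both, and the same measure hits after $\tau$. The two processes thus have the same plans, setups and alarm times.

Call a round after $\tau$ *disturbed* if it lies in the window or some follower is not yet released. Until the first failure, the two processes play the same profile in every undisturbed round after $\tau$. In a disturbed round, the ideal process has conditional expected welfare at most $2\bar W_t$, and the real one has nonnegative welfare.

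After $\tau$, every player has a measure hit with probability $\bar W_t/(4k)$. The expected sum of $\bar W_t$ is therefore at most $4kn_2$ until a given follower is released, and at most $4kn_3$ over the window. So disturbed rounds cost at most
$$2\,(4k^2n_2+4kn_3)=O(k^3MbL)$$
per epoch in expectation. By (1), their total cost is $O(k^2M^2\sqrt{bT}\log T)$. By Claim 8, failures cost at most $kT\cdot5kT^22^{-L}=O(1)$. Together with Claim 7, this proves Theorem 3. ∎

The same bound holds if all players begin at a later epoch, with regret counted from that epoch. We also need to know what followers do when they begin before the leader.

**Claim 9.** *In an epoch in which the leader is not running the protocol and does not use the shared randomness, a given follower accepts a plan with probability at most $2^{-L}$.*

*Proof.* No action in a query round depends on $(\ell_t,\beta_t)$. The recorded labels are therefore independent and uniform among all $2b$ labels. They all agree with some $b$-bit string with probability at most $2^b2^{-n_0}\le2^{-L}$. ∎

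## 4 The Players can Create Shared Randomness

This section proves Theorem 4. The leader will convey an index $s\in[N]$ into a public table of random strings. The adversary can imitate any fixed message by setting some values to zero. Each follower therefore first sends a random name, and then trusts only a reply that quotes this name.

### 4.1 A Public Code

Set
$$q=(2M)^{-k},\qquad\lambda=\lceil16\ln(2TM)/q\rceil,\qquad D=k\lambda,\qquad N=(TD)^{10}.$$
A *name* is a pair $(j,\nu)$, with $j$ a follower and $\nu\in[N]$. A *reply* is a pair $(s,S)$, with $s\in[N]$ and $S$ a set of at most $D$ names. Names and replies are called *words*. The set $\Omega$ of words has size at most $(kN+1)^{D+1}$. Let
$$n_*=\lceil16k\ln|\Omega|/q\rceil=(2M)^{O(k)}\log^2T.$$

A *code* assigns an action $c(t)\in\mathcal A_0$ to each word $c$ and round $t$. A *cell* is a pair $(t,x)$ of a round and a site. A tuple $(c_1,\dots,c_k)$ *fits* this cell if $c_1(t)=A_x^+$ and $c_i(t)=A_x^-$ for all $i\ge2$.

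**Claim 10.** *There is a code with the following property. For every set $I$ of $n\ge n_*$ cells with distinct rounds, there is a set $E(I)$ of at most $D-k$ words such that every tuple of $k$ distinct words outside $E(I)$ fits at least $qn/2$ cells of $I$.*

*Proof.* Choose all letters independently and uniformly. Call a tuple of distinct words *poor* for $I$ if it fits fewer than $qn/2$ cells. By Chernoff's bound, this has probability at most $e^{-qn/8}$. Disjoint tuples are independent. So the probability that some $I$ of size $n$ has $\lambda$ disjoint poor tuples is at most
$$(TM)^n\,|\Omega|^{k\lambda}\,e^{-qn\lambda/8}\le2^{-n}.$$
The sum over $n\ge n_*$ is less than 1, so there is a code for which this never happens. Let $E(I)$ be the union of a maximal family of disjoint poor tuples. ∎

### 4.2 The Handshake

To *send* $c$ is to play $c(t)$ in each round $t$. To *listen* is to play private uniform actions of $\mathcal A_0$. A word $c$ *survives* a listening period if the listener had no hit in any round $t$ in which it played $c(t)$. By Observation 1, a word that is being sent throughout the period survives.

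Let $\Gamma=128M/q^2$, $G_r=\Gamma^rn_*$ and $m_r=4MG_r$. Hits are counted from the start of the game.

> **The handshake**
>
> **Follower $j$** draws a uniform name $c_j=(j,\nu_j)$. It sends $c_j$ until it has $m_2$ hits, and then listens until it has $m_4$ hits. If exactly one surviving reply contains $c_j$, it adopts the index of that reply. Otherwise it adopts index 1.
>
> **The leader** draws a uniform $s\in[N]$ and listens until it has $m_1$ hits. Let $S$ be the set of surviving names, or the empty set if there are more than $D$. The leader sends $c_1=(s,S)$ until it has $m_5$ hits.
>
> A player that has finished keeps listening or sending until the epoch ends. It then runs the protocol of Section 3, using the string that its index selects.

We first analyze a *virtual game*. In it, all players use one truly random string $\omega$ after finishing, whatever index they adopted.

Let $\phi_t=\max_xf_t(x)\le1$, attained at $x_t^*$. Every profile has welfare at most $M\phi_t$. If $\sum_t\phi_t<G_6$, the regret is at most $MG_6$, which is within the bound of Theorem 4. So we assume otherwise. Let $t_r$ be the first time $t$ with $\sum_{t'\le t}\phi_{t'}\ge G_r$. Set $t_0=0$, and call $(t_{r-1},t_r]$ *stage $r$*.

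**Claim 11.** *In the virtual game, with probability $1-O(1/(kT))$, the leader finishes by $t_6$, and every follower finishes earlier than the leader and adopts $s$.*

*Proof.* Call round $t$ *live* for player $i$ if $\xi_{t,i}<\phi_t$. A hit implies $\xi_{t,i}<M\phi_t$. Chernoff's bounds applied to the coins $\xi$ give the following for all $i$ and $1\le r\le6$, except with probability $O(ke^{-n_*})$.

- **(i)** Player $i$ has fewer than $m_r$ hits by time $t_r$.
- **(ii)** Stage $r$ contains at least $G_r/4$ rounds that are live for $i$.

Fix such coins. Let $I_{i,r}$ consist of the cells $(t,x_t^*)$ for the live rounds in (ii), and let $E$ be the union of the $6k$ sets $E(I_{i,r})$. The set $E$ is independent of the names and of $s$. So, except with probability $6kD(D+1)/N$, no word of $E$ equals or contains a true name, and no reply in $E$ has index $s$. Fix such names and $s$. Then none of $c_1,\dots,c_k$ lies in $E$.

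By Claim 9, we may assume that no follower accepts a plan before the leader starts the main protocol. Formally, we stop all estimates below if this happens, an event of probability at most $kT2^{-L}$. Until then, in every non-query round, each player either sends its word or plays uniformly on $\mathcal A_0$.

Consider a player $i$ still in the handshake, and a tuple of distinct words outside $E$. Let the first word of the tuple correspond to $i$ and the others to the remaining players. Suppose that every player who sends during stage $r$ sends its word in this tuple. The tuple fits at least $qG_r/8$ cells of $I_{i,r}$. At each such cell $(t,x)$, with conditional probability at least $q/2$, player $i$ plays $A_x^+$ and all others play $A_x^-$. This gives $i$ a hit. Since $q^2G_r/16=2m_{r-1}$, we obtain two consequences.

- **Progress.** Player $i$ has $m_{r-1}$ hits by time $t_r$, except with probability $e^{-m_{r-1}/4}\le e^{-n_*}$.
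- **Elimination.** If $i$ listens throughout stage $r$, the first word of the tuple survives with probability at most $e^{-2m_{r-1}}\le e^{-8n_*}$. This permits a union bound over $\Omega$.

We now follow the stages.

By (i), the leader listens throughout stage 1, and the followers send throughout stages 1 and 2. Elimination in stage 1 shows that every surviving name is true or lies in $E(I_{1,1})$. Progress in stage 2 shows that the leader stops listening by $t_2$. For this step we use any unused word outside $E$ for the leader, and stop the estimate when it ceases to listen. All true names survive, so $S$ contains them.

From $t_2$ on, all $k$ words are determined. By (i) and Progress, each follower starts listening in stage 3, listens throughout stage 4, and finishes in stage 5. By (i), the leader is sending during all this time, so $c_1$ survives.

By Elimination in stage 4, every other reply that survives for follower $j$ lies in $E$, and hence does not contain $c_j$. Thus $j$ adopts $s$. Finally, by (i) and Progress, the leader finishes in stage 6.

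All the excluded events together have probability $O(1/(kT))$. ∎

In the virtual game, the rounds up to $t_6$ cost at most $M(G_6+1)=(2M)^{O(k)}\log^2T$. Waiting for the next epoch costs at most $kB$. When the leader starts the main protocol, everyone runs it on fresh randomness, so Theorem 3 applies. The virtual game therefore satisfies the bound of Theorem 4.

### 4.3 Fixing the Table

For values $f$, an index $s$ and a string $\omega$, define $Z_f(s,\omega)$ as follows. It is the regret of the virtual game given $s$ and $\omega$, plus $kT$ times the conditional probability that some follower adopts a wrong index. Then $Z_f\in[-kT,2kT]$.

The real game with table $\omega_1,\dots,\omega_N$ coincides with the virtual game for $\omega=\omega_s$ until a wrong index is adopted. Its regret is therefore at most $\frac1N\sum_sZ_f(s,\omega_s)$.

Draw the strings of the table independently. For each $f$ with $\sum_t\phi_t\ge G_6$, the mean of this average satisfies the bound of Theorem 4, by Section 4.2. By Hoeffding's inequality, the average exceeds its mean by more than 1 with probability at most $\exp(-2N/(9k^2T^2))$. There are at most $(T^4+1)^{MT}$ value sequences with entries that are multiples of $T^{-4}$. By the union bound, one table works for all of them.

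For general values, round every entry down to a multiple of $T^{-4}$. Each hit probability changes by at most $MT^{-4}$. The distribution of the play thus changes by at most $kMT^{-3}$ in total variation, and the regret changes by $O(1)$. This proves Theorem 4. ∎

## 5 The Criticality of the Assumptions

It remains to prove Theorem 6.

*Part (a).* Run the strategy with all values zero. The players' action sequences are then independent. Let $p_{t,i}(x)$ be the probability that player $i$ omits site $x$ in round $t$. Call $x$ *neglected* in round $t$ if $\sum_ip_{t,i}(x)\le2k/M$. These sums add up to $k$ over all sites, so at least half of the sites are neglected in each round.

A site has exactly one visitor only if $k-1$ players omit it. For a neglected site, the AM–GM inequality bounds the probability of this by
$$\sum_i\prod_{j\ne i}p_{t,j}(x)\le k\left(\frac{2k}{(k-1)M}\right)^{k-1}\le ek\left(\frac2M\right)^{k-1}=:\varepsilon.$$

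Some site $x^\star$ is neglected in at least $T/2$ rounds. Give it value 1 in $n=\min\{\lceil T/2\rceil,\lfloor1/(2\varepsilon)\rfloor\}$ of them, and set all other values to zero. Until someone is paid, the play coincides with the all-zero run. So with probability at least $1/2$ nobody is ever paid. The team never earns more than $n$, and a fixed profile with one visitor at $x^\star$ earns $n$. The regret is at least $n/2$.

*Part (b).* Player 2 has only the action $\{1\}$, while player 1 has the actions $\{1,2\}$ and $\{3\}$. The values are constant in time, with $f(2)=1/4$, $f(3)=0$ and $f(1)\in\{0,1/2\}$. The two profiles have welfare $1/4$ and $f(1)$.

Nothing that player 1 observes depends on $f(1)$. If it plays $\{1,2\}$ in an expected fraction $\alpha$ of the rounds, the regrets for the two values of $f(1)$ are $(1-\alpha)T/4$ and $\alpha T/4$. One of them is at least $T/8$. ∎

## 6 Discussion

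### 6.1 Conclusions and Future Directions

For players with a common family of actions, combinatorial structure does not change the exponent of the regret. This holds even when each player sees a single number per round. Shared randomness affects only an additive term, which is exponential in $k$ in the worst case.

We have not optimized the polynomial factors, and we do not claim that our strategies are computationally efficient. The code and the table, in particular, are shown to exist but are not constructed. It would be interesting to obtain efficient strategies for specific families, such as paths. It also remains to characterize which collections of different families allow sublinear regret.

### 6.2 Informal Discussion on Exclusiveness

In [8], the exclusive rule steers selfish players who know the values. Our players cooperate but do not know the values, and for them the rule serves as evidence: any payoff proves that its recipient was not copied. The adversary can withhold this evidence only by withholding value, and while it does so, confusion costs the team little. Whether a comparable strategy can also be an equilibrium for selfish players remains open.

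## Appendix A: Proof of Observation 2

Let $I_t$ and $J_t$ count the events of each kind up to round $t$, frozen at the stopping time. Set $Z_t=2^{-I_t}(1+\alpha/2)^{J_t}$. Given the past, the expected relative change of $Z_t$ in one round is
$$-\tfrac12\Pr[I]+\tfrac\alpha2\Pr[J]\le0.$$
So $Z_t$ is a nonnegative supermartingale that starts at 1. Since $1+\alpha/2\ge2^{\alpha/2}$, the event in question forces $Z_t\ge2^{\alpha n/4}$ for some $t$. By the maximal inequality, this has probability at most $2^{-\alpha n/4}$. ∎
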